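\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{A short proof of Verberne's construction of pseudo-Anosov homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Verberne showed that certain products of positive half-twists on the $n$-times
punctured sphere are pseudo-Anosov. We give a one-page proof without train
tracks: the intersection numbers of a periodic curve would satisfy $n$ linear
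inequalities, and adding them gives a contradiction. The same proof allows
smaller exponents and more general orders for the twists.
\end{abstract}

\maketitle

\section{Introduction}

Write $S_{g,n}$ for the orientable surface with genus $g$ and $n$ punctures, and
$\Map(S_{g,n})$ for its mapping class group. A mapping class is
\emph{pseudo-Anosov} if some representative preserves two transverse measured
foliations and scales their measures by $\lambda$ and $\lambda^{-1}$, where
$\lambda>1$ is the \emph{stretch factor}. By the Nielsen--Thurston
classification, every other mapping class is periodic or reducible \cite{Th}.

This paper gives a new proof of Verberne's construction of pseudo-Anosov mapping
classes on $S_{0,n}$ \cite{Ve}. Throughout, $n\geq4$. Place the punctures at the
vertices of a regular $n$-gon in $\mathbb{R}^2\cup\{\infty\}$, and label them in
cyclic order by the integers modulo $n$. We call the labels $j$ and $j+1$
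\emph{neighbours}.

\begin{definition}
Let $\alpha_j$ be the boundary of a thin disk around the side that joins
punctures $j-1$ and $j$. Let $D_j$ be the right half-twist in this disk, so that
$D_j^2$ is the Dehn twist about $\alpha_j$. Given exponents $q_1,\dots,q_n$ and
a set $\mu$ of labels, no two of them neighbours, put
$D_\mu^q=\prod_{j\in\mu}D_j^{q_j}$. Products act from right to left.
\end{definition}

A partition $\mu_1,\dots,\mu_k$ of the labels is \emph{evenly spaced} if adding
$1$ carries each $\mu_i$ to $\mu_{i+1}$, with $\mu_{k+1}=\mu_1$. Equivalently,
$k$ divides $n$ and the $\mu_i$ are the residue classes modulo $k$, in cyclic
order. The main theorem of \cite{Ve} is the following.

\begin{theorem}[{Verberne \cite[Theorem 1.4]{Ve}}]\label{main}
Let $1<k<n$, let $\mu_1,\dots,\mu_k$ be evenly spaced, and let $q_j\geq2$ be an
integer for each label $j$. Then
$\phi=D_{\mu_k}^q\cdots D_{\mu_2}^qD_{\mu_1}^q$ is pseudo-Anosov.
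\end{theorem}

Our proof gives more. An \emph{ordering} is a list $(j_1,\dots,j_n)$ containing
each label once. Its \emph{product} is
$D_{j_n}^{q_{j_n}}\cdots D_{j_1}^{q_{j_1}}$, so the twists are performed in the
order listed. A label $j$ is an \emph{ascent} if it is listed before $j+1$, and
a \emph{descent} otherwise.

\begin{theorem}\label{general}
Let $q_1,\dots,q_n$ be positive integers, not all equal to $1$. The product of
any ordering with at least two ascents and at least two descents is
pseudo-Anosov.
\end{theorem}

This includes Verberne's second family \cite[Theorem 1.6]{Ve}, which is obtained
by adding punctures; see Corollary~\ref{modification}. We also find the stretch
factor when the exponents are equal, and use it to recover her third theorem.

\begin{theorem}[{Verberne \cite[Theorem 1.7]{Ve}}]\label{new}
One of the maps in Corollary~\ref{modification} arises from neither Thurston's
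construction nor Penner's.
\end{theorem}

Both of those constructions start from two multicurves that fill the surface.
Thurston's uses the group generated by the two multitwists \cite{Th}, and covers
the case of Theorem~\ref{main} in which $k=2$ and the exponents are even.
Penner's uses positive twists on one multicurve and negative twists on the other
\cite{Pe}. To prove Theorem~\ref{main}, Verberne builds an invariant train
track, shows that its transition matrix is Perron--Frobenius, and applies a
nesting argument in the curve graph adapted from Masur and Minsky \cite{MM}. We
need none of these steps. Apart from the Nielsen--Thurston classification, our
only input is the textbook estimate for intersection numbers under a multitwist
(Theorem~\ref{flp}).

The idea of excluding periodic curves by such estimates is not new; see Fathi
\cite{Fa} and Hamidi-Tehrani \cite{HT}. The two moves on orderings used below
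are the usual moves on Coxeter elements \cite{Sh}, and the final summation is
the standard argument for subadditive functions on a cycle \cite{HPR}. Hironaka
has related products of twists to Coxeter elements through the action on
homology \cite{Hi}. What we add is the observation that the two twists which
move $\alpha_j$ can be performed together, without changing the intersection
numbers that matter.

\subsection*{Outline}
Section~\ref{Sec:Example} recalls the two results we use and shows the idea on
$S_{0,6}$. Section~\ref{Sec:Main} contains the whole proof of
Theorem~\ref{main}. The remaining sections are not needed for it:
Section~\ref{Sec:Modifications} proves Theorem~\ref{general}, and
Section~\ref{Sec:Algebraic} computes stretch factors and proves
Theorem~\ref{new}.

\section{An Introductory Example}\label{Sec:Example}

A \emph{curve} is an isotopy class of essential simple closed curves, and
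$i(\cdot,\cdot)$ is the geometric intersection number. For a finite set $\Gamma$
of curves, not necessarily disjoint, put
$i(\Gamma,\alpha)=\sum_{\gamma\in\Gamma}i(\gamma,\alpha)$. A periodic or
reducible mapping class has a curve with finite orbit, so the classification
gives the following.

\begin{theorem}[Nielsen--Thurston {\cite[Chapter 13]{FM}}]\label{nt}
If $\phi\in\Map(S_{0,n})$ is not pseudo-Anosov, then $\phi(\Gamma)=\Gamma$ for
some nonempty finite set $\Gamma$ of curves.
\end{theorem}

\begin{theorem}[{\cite[Expos\'e 4]{FLP}, \cite[Proposition 3.4]{FM}}]\label{flp}
Let $h=T_{\beta_1}^{e_1}\cdots T_{\beta_r}^{e_r}$ be a product of positive
powers of Dehn twists about disjoint curves. For all curves $\gamma$ and
$\alpha$,
\[
i(h\gamma,\alpha)+i(\gamma,\alpha)\ \geq\
\sum_{s=1}^r e_s\,i(\gamma,\beta_s)\,i(\beta_s,\alpha).
\]
\end{theorem}

We have $i(\alpha_j,\alpha_{j\pm1})=2$. If $l$ and $j$ are not neighbours, then
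$D_l$ commutes with $D_j$ and fixes $\alpha_j$; this includes the case $l=j$.
More generally, $D_l$ fixes every curve disjoint from $\alpha_l$. Finally, every
curve separates two neighbouring punctures $j-1$ and $j$, and so has positive
intersection number with some $\alpha_j$.

\begin{example}
On $S_{0,6}$, take $\phi=D_6^2D_3^2\,D_5^2D_2^2\,D_4^2D_1^2$, and suppose that
$\phi(\Gamma)=\Gamma$. Apply the six twists to $\Gamma$ one at a time, and let
$y_j$ be the intersection number with $\alpha_j$ just before $D_j^2$ is applied.

Put $\Gamma'=D_1^2\Gamma$ and $h=D_2^2D_4^2$. Then $y_2=i(\Gamma',\alpha_2)$ and
$y_4=i(\Gamma',\alpha_4)$. The other four twists fix $\alpha_3$, and together
they carry $h\Gamma'$ back to $\Gamma'$. Hence
$y_3=i(h\Gamma',\alpha_3)=i(\Gamma',\alpha_3)$, and Theorem~\ref{flp} gives
$y_3\geq y_2+y_4$. We will see that $y_j\geq y_{j-1}+y_{j+1}$ for every $j$.
Adding these inequalities forces every $y_j$ to vanish, which is possible only
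if $\Gamma$ is empty.
\end{example}

\section{The Construction on $n$-times Punctured Spheres}\label{Sec:Main}

We first extend Theorem~\ref{flp} to half-twists.

\begin{lemma}\label{half}
Let $h=D_{j-1}^aD_{j+1}^b$ with $a,b\geq1$. For every curve $\gamma$,
\[
i(h\gamma,\alpha_j)+i(\gamma,\alpha_j)\ \geq\
a\,i(\gamma,\alpha_{j-1})+b\,i(\gamma,\alpha_{j+1}).
\]
\end{lemma}

\begin{proof}
For even $a$ and $b$ this is Theorem~\ref{flp}. It therefore suffices to show,
for $l=j\pm1$, that the inequality for $D_lh$ implies the inequality for $h$.

The disks bounded by $\alpha_j$ and $\alpha_l$ overlap in a once-punctured
bigon. Remove the bigon and join the two remaining pieces at one of its corners.
For one choice of corner, the resulting disk has boundary $D_l^{-1}\alpha_j$.
Thus $D_l^{-1}\alpha_j$ is obtained by smoothing the two crossings of
$\alpha_j\cup\alpha_l$. Putting $h\gamma$ in minimal position with both
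$\alpha_j$ and $\alpha_l$, we get
\[
i(D_lh\gamma,\alpha_j)=i(h\gamma,D_l^{-1}\alpha_j)
\leq i(h\gamma,\alpha_j)+i(h\gamma,\alpha_l)
= i(h\gamma,\alpha_j)+i(\gamma,\alpha_l).
\]
So replacing $h$ by $D_lh$ raises the left side of the claimed inequality by at
most $i(\gamma,\alpha_l)$, and it raises the right side by exactly that amount.
\end{proof}

We use two moves on orderings. A \emph{swap} exchanges two consecutive entries
that are not neighbours. A \emph{shift} moves the first entry to the end.
Consider the following condition on an ordering.
\begin{equation}\tag{$*$}
\text{For each $j$, some sequence of swaps and shifts makes $j-1$ and $j+1$
consecutive entries.}
\end{equation}

\begin{lemma}\label{criterion}
Let $q_1,\dots,q_n$ be positive integers, not all equal to $1$. The product
$\phi$ of an ordering that satisfies $(*)$ is pseudo-Anosov.
\end{lemma}

\begin{proof}
Suppose not, and take $\Gamma$ as in Theorem~\ref{nt}. Apply the twists
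$g_j=D_j^{q_j}$ to $\Gamma$ in the order listed. Let $y_j$ be the intersection
number of $\alpha_j$ with the set of curves to which $g_j$ is applied.

The moves do not change these numbers. In a swap, the two twists commute and
each fixes the curve of the other. In a shift of the label $l$, we replace
$\Gamma$ by $g_l\Gamma$, which is invariant under the new product
$g_l\phi g_l^{-1}$. Since $\phi(\Gamma)=\Gamma$, every twist is then applied to
the same set as before.

Fix $j$. By $(*)$ and further shifts, we may assume that the ordering begins
with $j-1$ and $j+1$. Its product is then $vh$, where $h=g_{j-1}g_{j+1}$ and
every factor of $v$ fixes $\alpha_j$. Let $\Gamma'$ be the corresponding
invariant set, so that $vh\Gamma'=\Gamma'$. Then
\[
y_{j\pm1}=i(\Gamma',\alpha_{j\pm1}),\qquad
y_j=i(h\Gamma',\alpha_j)=i(vh\Gamma',\alpha_j)=i(\Gamma',\alpha_j).
\]
Summing Lemma~\ref{half} over the curves of $\Gamma'$ gives
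\begin{equation}\label{key}
2y_j\ \geq\ q_{j-1}y_{j-1}+q_{j+1}y_{j+1}.
\end{equation}
Adding \eqref{key} over all $j$ gives $\sum y_j\geq\sum q_jy_j$. Hence $y_j=0$
whenever $q_j>1$. By \eqref{key}, $y_j=0$ implies $y_{j+1}=0$, so all the $y_j$
vanish.

Now take $\gamma\in\Gamma$, and let $j$ be the first label in the original
ordering with $i(\gamma,\alpha_j)>0$. The earlier twists fix $\gamma$, so
$y_j>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The map $\phi$ is the product of an ordering that lists $\mu_1$, then $\mu_2$,
and so on. We check $(*)$. Fix $j$, and shift until the class of $j$ is at the
end. The other labels form $n/k$ runs $l+1,\dots,l+k-1$, one for each
$l\equiv j \pmod k$. Each run appears in this order, and labels in different
runs are not neighbours. Using swaps, we can therefore list the runs one after
another, in any order we like. Begin with
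\[
j-k+1,\dots,j-1,\qquad j+1,\dots,j+k-1.
\]
These two runs are different because $k<n$. Now $j-1$ and $j+1$ are consecutive,
and Lemma~\ref{criterion} applies.
\end{proof}

\section{Modifications of the Construction}\label{Sec:Modifications}

\begin{proof}[Proof of Theorem~\ref{general}]
Again we check $(*)$. A shift of $l$ changes $l$ from an ascent to a descent and
$l-1$ from a descent to an ascent, so it preserves the number of each. Fix $j$,
and shift until $j$ is last. Then $j-1$ is an ascent and $j$ is a descent.

Call a sequence of two or more labels a \emph{chain} if each is a neighbour of
the next and is listed before it. A chain between $j+1$ and $j-1$ cannot pass
through $j$, so it goes the long way around the polygon. A chain from $j+1$ to
$j-1$ would leave $j$ as the only descent, and a chain from $j-1$ to $j+1$ would
leave $j-1$ as the only ascent. So neither exists.

Let $I$ be the set of labels that begin a chain ending at $j-1$ or $j+1$. We
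have shown that $j\pm1\notin I$. List $I$ in its old order, then $j-1$ and
$j+1$, and then the remaining labels in their old order. Any earlier neighbour
of a label in $I\cup\{j-1,j+1\}$ lies in $I$, so each pair of neighbours keeps
its relative order. Sorting the old list into the new one therefore uses only
swaps. This proves $(*)$, and Lemma~\ref{criterion} applies.
\end{proof}

\begin{corollary}[{cf.\ \cite[Theorem 1.6]{Ve}}]\label{modification}
Start with an ordering from Theorem~\ref{main}. Add a puncture between two
neighbouring punctures, relabel in cyclic order, and insert the new label
anywhere in the ordering. Repeat this any number of times. If all exponents are
at least $2$, the product of the resulting ordering is pseudo-Anosov.
\end{corollary}

Verberne's statement is the case in which the new puncture has label $k+1$ and
its twist is performed last.

\begin{proof}
The descents of the original ordering are the labels in $\mu_k$. So it has
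$n/k\geq2$ descents and $n-n/k\geq2$ ascents. Adding a puncture replaces one
step around the polygon by two. If the old step was an ascent, so is at least
one of the new steps, and likewise for a descent. Thus Theorem~\ref{general}
applies.
\end{proof}

\begin{remark}
Neither hypothesis of Theorem~\ref{general} can be dropped. On $S_{0,4}$, the
maps $D_1$ and $D_3$ act on slopes by
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and $D_2$ and $D_4$
act by $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. Hence
$D_4D_2D_3D_1$ and $D_4^2D_3^2D_2^2D_1^2$ act parabolically and are reducible.
The first has all exponents equal to $1$, and the second has only one descent.
\end{remark}

\section{Number-Theoretic Properties}\label{Sec:Algebraic}

This section uses three more standard facts \cite{FLP}. Weighted curves are
dense in the space of measured foliations, on which $i(\cdot,\alpha)$ is
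continuous. The invariant foliations of a pseudo-Anosov map $\phi$ have positive
intersection with every curve. The stretch factor of $\phi$ equals
$\lim_N i(\phi^N\gamma,\alpha)^{1/N}$ for any curves $\gamma$ and $\alpha$.

\begin{proposition}\label{stretch}
Let $\phi$ be the product of an ordering with $m$ descents, where
$2\leq m\leq n-2$, and suppose that all exponents equal $q\geq2$. Then the
stretch factor $\lambda$ of $\phi$ is the unique $t>1$ such that
\[
t+1=q\,\bigl(t^{m/n}+t^{1-m/n}\bigr).
\]
\end{proposition}

\begin{proof}
For $t=e^\tau>1$, put $x=t^{m/n}$ and $x'=t/x$. The ratio
\[
R(t)=\frac{t+1}{x+x'}=\frac{\cosh(\tau/2)}{\cosh((1/2-m/n)\tau)}
\]
increases strictly from $1$ to $\infty$. So $R(t)=q$ has a unique solution
$\lambda_0>1$.

A \emph{$t$-scale} for an ordering is a family of positive numbers $c_j$ with
$c_{j+1}=xc_j$ at each ascent $j$ and $c_{j+1}=c_j/x'$ at each descent $j$. One
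exists because $x^{n-m}=(x')^m$. It remains a $t$-scale after a swap. After a
shift of $l$, we obtain a $t$-scale by multiplying $c_l$ by $t$.

\emph{Lower bound.} Take $t=\lambda$ and a measured foliation $F$ with
$\phi F=\lambda F$. By density, Lemma~\ref{half} holds for measured foliations.
Define $y_j>0$ as in Lemma~\ref{criterion}, with $F$ in place of $\Gamma$. A
shift of $l$ now multiplies $y_l$ by $\lambda$, so the numbers $z_j=y_j/c_j$ are
unchanged by both moves. By the proof of Theorem~\ref{general}, we can bring
$j-1$ and $j+1$ to the front. If $F'$ is the corresponding foliation, then
$vhF'=\lambda F'$, and so $y_j=i(hF',\alpha_j)=\lambda\,i(F',\alpha_j)$. Also
$c_{j-1}=c_j/x$ and $c_{j+1}=c_j/x'$. Lemma~\ref{half} gives
\[
(1+1/\lambda)\,z_j\ \geq\ q\,(z_{j-1}/x+z_{j+1}/x').
\]
Adding over $j$ gives $R(\lambda)\geq q$. Hence $\lambda\geq\lambda_0$.

\emph{Upper bound.} Represent the half-twists by homeomorphisms that fix the
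centre $O$ of the polygon. Let $r_j$ be the radius from $O$ to puncture $j$. For
an embedded curve $\gamma$ missing $O$, let $w_j(\gamma)$ be the least number of
times that a path homotopic to $r_j$ crosses $\gamma$. The loop $\ell_j$ that
follows $r_j$, circles the puncture and returns can be drawn with
$2w_j(\gamma)$ crossings.

Up to homotopy, $D_l^{-1}$ fixes all radii except $r_{l-1}$ and $r_l$. With a
suitable naming $\{a,b\}=\{l-1,l\}$ and orientation of the loops, it sends $r_b$
to $r_a$, sends $r_a$ to $\ell_ar_b$, and fixes $\ell_a\ell_b$. Hence
$D_l^{-2p}r_a\simeq(\ell_a\ell_b)^pr_a$ and
$D_l^{-2p-1}r_a\simeq(\ell_a\ell_b)^p\ell_ar_b$. Counting crossings, we find
\begin{equation}\label{upper}
\begin{pmatrix}w_{l-1}(D_l^q\gamma)\\ w_l(D_l^q\gamma)\end{pmatrix}
\leq
\begin{pmatrix}q-\varepsilon&q\\ q&q+\varepsilon\end{pmatrix}
\begin{pmatrix}w_{l-1}(\gamma)\\ w_l(\gamma)\end{pmatrix}
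\end{equation}
in each entry, while the other $w_j$ are unchanged. The sign $\varepsilon=\pm1$
does not depend on $l$. (The same coefficients appear in Verberne's rule for
train track weights.)

Now take $t=\lambda_0$. Then $x(x'-q)=qx'-1>0$ and $(x-q)(x'-q)=q^2-1$, so we
may define $\kappa>0$ by
\[
\kappa x'=\frac{x'-q}{q-\varepsilon}=\frac{q+\varepsilon}{x-q}.
\]
Given a $t$-scale, put $W_j=c_j$ at ascents and $W_j=\kappa c_j$ at descents. If
$l$ is listed first, then $(W_{l-1},W_l)=c_l(\kappa x',1)$. The matrix in
\eqref{upper} sends this to $c_l(x',\kappa t)$, which is $(W_{l-1},W_l)$ for the
shifted ordering and scale. After $n$ shifts, the ordering is restored and the
scale has been multiplied by $t$. So $w(\gamma)\leq W$ implies
$w(\phi\gamma)\leq tW$, and therefore $w_j(\phi^N\gamma)=O(t^N)$. Since
$\alpha_l$ is freely homotopic to $\ell_a\ell_b$, we get
$i(\phi^N\gamma,\alpha_l)=O(t^N)$. Hence $\lambda\leq\lambda_0$.
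\end{proof}

For $n=6$ and $q=2$, the cases $m=2$ and $m=3$ give $9+4\sqrt5$ and
$7+4\sqrt3$, the values found in \cite{Ve}.

Hubert and Lanneau showed that $\QQ(\lambda+\lambda^{-1})$ is totally real for
every stretch factor $\lambda$ from Thurston's construction \cite{HL}. Shin and
Strenner showed that a stretch factor from Penner's construction has no Galois
conjugate on the unit circle \cite{SS}. Following Verberne, we check that her
example fails both conditions.

\begin{proof}[Proof of Theorem~\ref{new}]
On $S_{0,8}$, let $\psi=D_4^2D_3^2D_8^2D_6^2D_2^2D_7^2D_5^2D_1^2$. It is
obtained from the case $n=6$, $k=2$ by adding the punctures $3$ and $4$. Its
descents are $4$, $6$ and $8$. Write its stretch factor as $\lambda=s^8$ with
$s>1$, and put $u=s+s^{-1}>2$. Proposition~\ref{stretch} gives
$s^4+s^{-4}=2u$, so $u$ is a root of
\[
P(X)=X^4-4X^2-2X+2.
\]
This polynomial is irreducible by Eisenstein's criterion. Since $P(0)>0>P(1)$,
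it has a root $u_1\in(0,1)$. By Descartes' rule, $u$ and $u_1$ are its only
positive roots. It has no negative roots, because $P(-X)=(X^2-2)^2+2X-2$ is
positive for $X\geq1$, and is at least $(2-X)^2+2X-2>0$ for $0\leq X\leq1$. So
$P$ has two nonreal roots.

Now $\lambda+\lambda^{-1}=4u^2-2$ and $2u=u^4-4u^2+2$. Hence
$\QQ(\lambda+\lambda^{-1})=\QQ(u^2)=\QQ(u)$, which is not totally real.
Moreover, $\lambda+\lambda^{-1}$ has the conjugate $4u_1^2-2\in(-2,2)$, so
$\lambda$ has a conjugate on the unit circle.
\end{proof}

\end{document}
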